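\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand\ax[1]{\ensuremath{\mathsf{#1}}}
\newcommand\axx[2]{\ensuremath{\mathsf{#1}\text{-}\mathsf{#2}}}
\newcommand\STU{\ax{STU}}
\newcommand\LTU{\ax{LTU}}
\newcommand\LTUm{\ax{LTU^-}}
\newcommand\FLTU{\ax{FLTU}}
\newcommand\Lin{\ax{Linear}}
\newcommand\LE{\ax{Level\ Extension}}
\newcommand\Ur{\mathrm{Ur}}
\newcommand\FLev{\mathrm{FLev}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\dom{\operatorname{dom}}
\newcommand\pot{\mathord{\mathparagraph}}
\newcommand\avail{\mathrel{\triangleleft}}
\newcommand\br{\mathbf r}
\newcommand\bs{\mathbf s}
\newcommand\bt{\mathbf t}

\title{The Set-Theoretic Content of Stage Theory with Urelements}
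\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao showed that stage theory and level theory come apart when the urelements are not assumed to form a set, and asked whether another definition of level would reunite them. We give such a definition and show that it is essentially unique. It yields equivalence for the basic theory and for all of its extensions by directedness, unboundedness and reflection. For Yao's own levels, we weaken the hypothesis needed for equivalence to Level Extension. We then show that the equivalence cannot be extended to linearly ordered stages: the set-theoretic consequences of linearity have no axiomatization of bounded complexity, even over full reflection. Given Choice and unboundedness, however, they amount to a single axiom about the number of urelements.
\end{abstract}

\maketitle
\tableofcontents

\section{Can Stages Be Eliminated?}

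The iterative conception speaks of two kinds of things, sets and the stages at which they are formed. What does it say about the sets alone? For pure sets the answer is known. Building on Scott \cite{Scott} and Potter \cite{Potter}, Button \cite[Theorem 4.1]{Button} defined \textit{levels} from membership and proved that stage theory is \textit{set-theoretically equivalent} to a theory whose main axiom puts every set inside a level. That is, the two theories prove the same sentences that do not mention stages.

Yao \cite{Yao} reopened the question by dropping the assumption that all urelements are available at once. The resulting stage theory \STU{} does not prove the resulting level theory \LTU, even if the stages are directed \cite[Theorems 34 and 40]{Yao}. Equivalence returns if both sides are strengthened by unboundedness or reflection \cite[Theorems 43 and 51]{Yao}. Whether some other definition of level gives a theory equivalent to \STU{} itself is left open \cite[Section 3.4]{Yao}.

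A second question is harder. In the picture that motivates \STU, new urelements keep arriving along a single sequence of stages. So that picture satisfies the following axiom, as did the original stage theory of Boolos \cite{Boolos}.
\begin{itemize}
\item[] (\Lin) $\br<\bs\lor\br=\bs\lor\bs<\br$.
\end{itemize}
For pure sets \Lin{} adds nothing, since pure levels are comparable anyway. Can stages still be traded for levels when they are linear and urelements may arrive late?

We answer both questions. Say that a stage theory \textit{matches} a set theory if the models of the latter are exactly the structures obtained by forgetting the stages in models of the former. Matching theories are set-theoretically equivalent. The theory \FLTU{} below is obtained from \LTU{} by deleting one clause in the definition of level, and $\Gamma^f$ restates $\Gamma$ in terms of the new levels.

\begin{maintheorem}
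Let $\Gamma$ be any set, possibly empty, of Yao's five principles of directedness, unboundedness and reflection for stages.
\begin{enumerate}
\item $\STU+\Gamma$ matches $\FLTU+\Gamma^f$. No other local notion of level gives a theory set-theoretically equivalent to \STU.
\item $\STU+\LE$ matches $\LTU+\LE$, and \STU{} together with ``no urelement arrives late'' matches \LTU.
\item Assume that \ax{ZF} is consistent. For no $n$ and no set $\Delta$ of $\Sigma_n$ sentences is $\STU+\Gamma+\Lin$ set-theoretically equivalent to $\FLTU+\Gamma^f+\Delta$.
\end{enumerate}
\end{maintheorem}

Section \ref{sec:prelim} recalls the theories. Section \ref{sec:free} proves (1), which answers Yao's question. Section \ref{sec:gap} proves (2), which strengthens Yao's equivalence theorems, since \LE{} is strictly weaker than each of their hypotheses. Section \ref{sec:linear} deduces (3) from the existence of three models and examines the role of the Axiom of Choice. The models are built in Section \ref{sec:models}.

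\section{Stages and Levels}\label{sec:prelim}

The definitions and facts in this section are from \cite{Yao}. The language $\mathcal L_\Ur$ has membership and a predicate $\Ur$ for urelements. Every other object is a set, and $x\subseteq y$ implies that $x$ and $y$ are sets. All our theories include \ax{UrDef} (urelements have no members) and \ax{Extensionality} for sets. \ax{ZFU} is \ax{ZF} with urelements, formulated with \ax{Replacement}, and \ax{ZFCU} adds \ax{AC}. $\Sigma_n$ refers to the L\'evy hierarchy.

\subsection{Stages}
The stage language adds variables $\br,\bs,\bt$ for stages, a relation $<$ between stages, and a relation ``$x$ occurs at $\bs$''. An object $x$ is \textit{available} at $\bs$, written $x\avail\bs$, if it occurs at a stage below $\bs$ or is a urelement occurring at $\bs$. \STU{} has the following further axioms.
\begin{itemize}
\item[] (\ax{Order}) $<$ is transitive.
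\item[] (\ax{Staging}) Every object occurs at some stage.
\item[] (\ax{Priority}) If $x$ occurs at $\bs$, then all its members are available at $\bs$.
\item[] (\ax{Specification}) If all objects satisfying a formula of the stage language are available at $\bs$, then they form a set which occurs at $\bs$.
\end{itemize}
Let $\varphi^{\bs}$ restrict the object quantifiers of $\varphi$ to what is available at $\bs$, and the stage quantifiers to stages below $\bs$. The five principles are these.
\begin{itemize}
\item[] (\axx{Stage}{Directed}) $\exists\bt(\br<\bt\land\bs<\bt)$.
\item[] (\axx{Stage}{Unbounded}) $\forall x\in w\,\exists!y\,\varphi\to\exists\bs\,\forall x\in w\,\exists y\avail\bs\,\varphi$.
\item[] (\axx{Stage}{Unbounded^+}) $\forall x\in w\,\exists\br\,\varphi\to\exists\bs\,\forall x\in w\,\exists\br<\bs\,\varphi$.
\item[] (\axx{Stage}{RP^\sim}) $\varphi(\vec x,\vec\br)\to\exists\bs(\vec x\avail\bs\land\vec\br<\bs\land\varphi^{\bs}(\vec x,\vec\br))$.
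\item[] (\axx{Stage}{RP}) $\forall\vec\bt\,\exists\bs(\vec\bt<\bs\land\forall\vec x\avail\bs\,\forall\vec\br<\bs\,(\varphi\leftrightarrow\varphi^{\bs}))$.
\end{itemize}

\subsection{Levels}
A set is \textit{potent} if it contains all subsets of its members, and \textit{supertransitive} if it is also transitive. The \textit{kernel} $\ker(x)$ consists of the urelements that belong to every transitive superset of $x$. Put
$$\pot x=\{y\mid\exists z\,(y\subseteq z\in x)\}\cup\ker(x).$$
A set $h$ is a \textit{history} if every set $x\in h$ satisfies
\begin{enumerate}
\item[(H1)] $x=\pot(x\cap h)$;
\item[(H2)] $x=\ker(h)$ or $\ker(h)\in x$.
\end{enumerate}
A \textit{level} is a set $\pot h$ with $h$ a history. The further axioms of \LTU{} are \ax{Separation} and
\begin{itemize}
\item[] (\ax{Stratification}) Every set is a subset of a level, and every urelement is a member of a level.
\end{itemize}
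The weaker theory \LTUm{} asserts instead of \ax{Stratification} that every set has a supertransitive superset. We also need the following principle.
\begin{itemize}
\item[] (\LE) If $s$ is a level and $A\supseteq\ker(s)$ is a set of urelements, then $s$ is a subset of a level with kernel $A$.
\end{itemize}
The schemes \ax{RP^\sim} and \ax{RP} are the $\mathcal L_\Ur$-versions of the two reflection principles, with a supertransitive set in place of the reflecting stage.

\begin{fact}[\LTUm]\label{fact:levels}\
\begin{enumerate}
\item $\ker(x)$ and $\pot x$ exist. If $x\subseteq y$ or $x\in y$ for sets $x,y$, then $\ker(x)\subseteq\ker(y)$. The kernel of a transitive set is the set of urelements in it.
\item (\textit{Potent Induction}) Every non-empty definable class of potent sets has an $\in$-minimal member.
\item $s$ is a level iff $s$ is supertransitive and every set in $s$ is a subset of a level $r\in s$ with $\ker(r)=\ker(s)$.
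\item Any two distinct levels with the same kernel are comparable under $\in$.
\item Each of \ax{Replacement} and \ax{RP^\sim} implies \LE.
\end{enumerate}
\end{fact}
\noindent See \cite[Propositions 15, 16; Lemmas 14, 18, 23--25, 41, 46]{Yao}. For the right-to-left half of (3), Lemma 25 there shows that $\ker(s)$ together with the levels in $s$ of that kernel is a history $h$, and clearly $\pot h=s$.

The \textit{slice} of a stage is $\check\bs=\{x\mid x\avail\bs\}$.

\begin{fact}[\STU]\label{fact:stages}\
\begin{enumerate}
\item \LTUm{} holds, with \ax{Separation} and hence Potent Induction for all formulas of the stage language.
\item $\check\bs$ is a supertransitive set, and a set occurs at $\bs$ iff it is a subset of $\check\bs$. So $\br<\bs$ implies $\check\br\in\check\bs$, and every set in $\check\bs$ is a subset of $\check\br$ for some $\br<\bs$.
\item \axx{Stage}{RP} implies the other four principles. \axx{Stage}{RP^\sim} implies \axx{Stage}{Directed}. \axx{Stage}{Unbounded^+} implies \axx{Stage}{Unbounded} and \ax{Collection}. \axx{Stage}{Unbounded} implies \ax{Replacement}.
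\end{enumerate}
\end{fact}
\noindent See \cite[Lemma 28; Theorem 29; Propositions 36, 37]{Yao}.

\section{Free Levels}\label{sec:free}

Clause (H2) fixes the urelements of a history in advance. We delete it. What remains is Button's definition of level, read with Yao's operation $\pot$.

\begin{definition}
A set $h$ is a \textit{free history} if every set in $h$ satisfies (H1). A set $s$ is a \textit{free level}, written $\FLev(s)$, if $s=\pot h$ for a free history $h$. \FLTU{} is \LTU{} with free levels in place of levels in \ax{Stratification}.
\end{definition}

Every level is a free level, so \LTU{} proves \FLTU. In turn \FLTU{} proves \LTUm, because a free level $s=\pot h$ is supertransitive. Potency is immediate. If $y\in s$ is a set, then for some $x\in h$ we have $y\subseteq x=\pot(x\cap h)\subseteq s$.

\subsection{Basic properties}
The first lemma describes free levels by a recursive form of the condition defining semi-levels in \cite[Definition 49]{Yao}.

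\begin{lemma}[\LTUm]\label{lem:rec}\
\begin{enumerate}
\item $s$ is a free level iff $s$ is supertransitive and every set in $s$ is a subset of a free level in $s$.
\item Let $K$ be a definable class of supertransitive sets such that, for each $x\in K$, every set in $x$ is a subset of a member of $x\cap K$. Then all members of $K$ are free levels.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s=\pot h$ with $h$ a free history. The sets in $h$ are potent, and we show by Potent Induction that they are transitive. Let $u\in y\in x\in h$. By (H1), $y\subseteq z$ for some $z\in x\cap h$, and $z$ is transitive by induction. If $u$ is a set, then $u\subseteq z$, so $u\in x$. If $u$ is a urelement, then $u\in\ker(x\cap h)\subseteq x$.

Now let $x\in h$ be a set. For each set $y\in x\cap h$, transitivity gives $y\cap(x\cap h)=y\cap h$. So $x\cap h$ is a free history and $x$ is a free level. The sets in $h$ belong to $s$, and every set in $s$ is a subset of one of them. This proves the forward direction.

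For the converse, let $h_x$ be the set of free levels and urelements in $x$. If $x$ satisfies the stated condition, then $\pot h_x=x$. Indeed, the two sides have the same sets by the condition and potency, and the same urelements by transitivity. Suppose that $s$ satisfies the condition. Each set $r\in h_s$ satisfies it too, by the forward direction, and $r\cap h_s=h_r$. So $h_s$ is a free history and $s=\pot h_s$.

(2) This follows from (1) by Potent Induction.
\end{proof}

\begin{lemma}[\LTUm]\label{lem:abs}
Let $M$ be a transitive class closed under subsets, in which every set has a supertransitive superset. Then \LTUm{} holds in $M$ and $\FLev$ is absolute for $M$. In particular, this applies to every non-empty free level.
\end{lemma}

\begin{proof}
\ax{Separation} holds in $M$ by closure under subsets, and supertransitivity is absolute, so \LTUm{} holds in $M$. By Lemma \ref{lem:rec}, \LTUm{} proves that $s$ is a free level iff there is $H\subseteq s$ such that $H\cup\{s\}$ satisfies the hypothesis of part (2). (For the forward direction, let $H$ be the set of free levels in $s$.) Every quantifier in this condition is bounded by $\in$ or $\subseteq$, so it is absolute for $M$.
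\end{proof}

\subsection{Equivalence}
Each stage principle has a literal counterpart. In the following list $r,s,t$ range over free levels and $\varphi$ is an $\mathcal L_\Ur$-formula.
\begin{itemize}
\item[] (\axx{Free}{Directed}) $\exists t(r\in t\land s\in t)$.
\item[] (\axx{Free}{Unbounded}) $\forall x\in w\,\exists!y\,\varphi\to\exists s\,\forall x\in w\,\exists y\in s\,\varphi$.
\item[] (\axx{Free}{Unbounded^+}) $\forall x\in w\,\exists r\,\varphi\to\exists s\,\forall x\in w\,\exists r\in s\,\varphi$.
\item[] (\axx{Free}{RP^\sim}) $\varphi(\vec x)\to\exists s(\vec x\in s\land\varphi^s(\vec x))$.
\item[] (\axx{Free}{RP}) $\forall\vec w\,\exists s(\vec w\in s\land\forall\vec x\in s\,(\varphi\leftrightarrow\varphi^s))$.
\end{itemize}
Let $\Gamma^f$ be the set of counterparts of the principles in $\Gamma$. The next proof follows the plan of \cite[Section 4]{Button}.

\begin{theorem}\label{thm:match}
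For every set $\Gamma$ of the five principles, $\STU+\Gamma$ matches $\FLTU+\Gamma^f$.
\end{theorem}

\begin{proof}
Consider a model of $\STU+\Gamma$. By Fact \ref{fact:stages} and Lemma \ref{lem:rec}(2), applied to the class of slices, every slice is a free level. So \ax{Staging} gives \FLTU. Each principle in $\Gamma$ yields its counterpart by passing to the slice of the stage it provides. For directedness and \axx{Stage}{RP}, start from stages at which the given objects occur. For \axx{Stage}{Unbounded^+}, use the formula ``some free level $r$ with $\varphi(x,r)$ occurs at $\br$''. The other two cases are immediate.

Conversely, consider a model of $\FLTU+\Gamma^f$. Take its free levels as stages, ordered by $\in$. Let a set occur at $s$ if it is a subset of $s$, and a urelement if it is a member of $s$. By Lemma \ref{lem:rec}(1), the objects available at $s$ are exactly the members of $s$. Hence \ax{Priority} holds, \ax{Order} follows from transitivity, and \ax{Staging} follows from stratification by free levels. Each formula $\varphi$ of the stage language has an $\mathcal L_\Ur$-translation $\varphi^*$, so \ax{Specification} follows from \ax{Separation}.

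Directedness and the two unboundedness principles translate into instances of their counterparts. For reflection, note that the stages below $s$ are the members of $s$ that satisfy $\FLev^s$, by Lemma \ref{lem:abs}. So by induction on $\varphi$, the translation of $\varphi^{\bs}$ is equivalent to $(\varphi^*)^s$ for parameters in $s$. Thus each instance of a stage reflection principle follows from the instance of its counterpart for $\varphi^*$.
\end{proof}

\subsection{Uniqueness}
Free levels with the same kernel need not be comparable. For a urelement $a$, consider $\{a\}$ and $\{a,\emptyset\}$. We show that this cost cannot be avoided.

For supertransitive $s$, let $M_s$ be the class consisting of the subsets of $s$ and the urelements in $s$. Call a formula $\Lambda(s)$ \textit{local} if \LTUm{} proves that only supertransitive sets satisfy $\Lambda$, and that $\Lambda(s)\leftrightarrow\Lambda(s)^{M_s}$ for supertransitive $s$. So whether $s$ counts as a level may depend only on what occurs at $s$. By Lemma \ref{lem:abs}, $\FLev$ is local. Let $\LTU[\Lambda]$ be \LTU{} with $\Lambda$ as the definition of level.

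\begin{theorem}\label{thm:unique}
If $\Lambda$ is local and $\LTU[\Lambda]$ is set-theoretically equivalent to \STU, then \LTUm{} proves $\Lambda(s)\leftrightarrow\FLev(s)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:match}, \LTUm{} proves that the stratification axioms for $\Lambda$ and for $\FLev$ are equivalent. Work in \LTUm{} and let $s$ be supertransitive. By Lemma \ref{lem:abs}, that equivalence holds in $M_s$. In $M_s$, the set $s$ includes every set and contains every urelement, and it is its own only superset. So the two axioms hold in $M_s$ iff $\Lambda(s)^{M_s}$ and $\FLev(s)^{M_s}$ hold, respectively. Locality finishes the proof.
\end{proof}

\section{The Gap Between \STU{} and \LTU}\label{sec:gap}

We return to levels in Yao's sense. First, late arrival accounts for the whole difference between the two theories.
\begin{itemize}
\item[] (\ax{Punctuality}) $\Ur(a)\land\br<\bs\land a\avail\bs\to a\avail\br$.
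\end{itemize}

\begin{theorem}\label{thm:punct}
$\STU+\ax{Punctuality}$ matches \LTU.
\end{theorem}

\begin{proof}
Under \ax{Punctuality}, $\br<\bs$ implies $\ker(\check\br)=\ker(\check\bs)$. By Facts \ref{fact:levels}(3) and \ref{fact:stages}(2) and Potent Induction, every slice is a level. So \ax{Stratification} holds.

Conversely, in a model of \LTU{} take the levels as stages, with $r<s$ iff $r\in s$ and $\ker(r)=\ker(s)$. Define occurrence as in Theorem \ref{thm:match}. By Fact \ref{fact:levels}(3), availability is again membership. The axioms of \STU{} follow as before, and \ax{Punctuality} holds by the definition of $<$.
\end{proof}

Next we determine what must be added to \STU{} to prove \ax{Stratification} while allowing late arrivals. Let $s^\circ$ be the set of all sets in $s$ with empty kernel.

\begin{lemma}[\LTUm]\label{lem:pure}
Let $s$ be a free level. Then $s^\circ$ is a level with empty kernel, and every level that includes $s^\circ\cup\ker(s)$ includes $s$.
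\end{lemma}

\begin{proof}
We use Potent Induction on $s$. The set $s^\circ$ is supertransitive and contains no urelement. If $r\in s$ is a free level, then $r^\circ\in s^\circ$ by potency, and $r^\circ$ is a level by induction. Any $x\in s^\circ$ is a subset of such an $r$, and hence of $r^\circ$. So $s^\circ$ is a level by Fact \ref{fact:levels}(3).

Let $t\supseteq s^\circ\cup\ker(s)$ be a level. It contains the urelements of $s$. Let $x\in s$ be a set, and choose a free level $r\in s$ with $x\subseteq r$. Since $r^\circ\in t$, there is a level $t'\in t$ with $r^\circ\subseteq t'$ and $\ker(t')=\ker(t)$. Then $\ker(r)\subseteq t'$, so $r\subseteq t'$ by induction. Hence $x\subseteq t'\in t$ and $x\in t$.
\end{proof}

\begin{theorem}\label{thm:LE}
Over \FLTU, \ax{Stratification} holds iff for every free level $s$ some level includes $s^\circ\cup\ker(s)$. Consequently, $\STU+\LE$ matches $\LTU+\LE$.
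\end{theorem}

\begin{proof}
The equivalence follows from Lemma \ref{lem:pure}. \LE, applied to $s^\circ$ and $\ker(s)$, provides the required level. So $\FLTU+\LE$ and $\LTU+\LE$ have the same models, and Theorem \ref{thm:match} applies.
\end{proof}

By Fact \ref{fact:levels}(5), each of Yao's unboundedness and reflection principles implies \LE. No converse holds: for a set $A$ of urelements, $V_{\omega+\omega}(A)$ satisfies \LE{} but neither \ax{Replacement} nor \ax{RP^\sim}. On the other hand, even the strongest assumptions about \textit{pure} sets cannot replace \LE.

\begin{prop}
Every model of \ax{ZFC} is the pure part of a model of $\STU+\axx{Stage}{Directed}$ which has one urelement and fails \ax{Stratification}.
\end{prop}

\begin{proof}
Simulate a urelement $a$ over the given model. Put $S_{\beta,0}=V_\beta\cup\{a\}$ and $S_{\beta,m+1}=\mathcal P(S_{\beta,m})\cup\{a\}$, and let $M$ be the union of these sets. They are free levels in $M$ by Lemma \ref{lem:rec}, and any two objects lie in one of them. So Theorem \ref{thm:match} supplies directed stages. The finite sets $S_{0,m}$ are levels with kernel $\{a\}$. By Fact \ref{fact:levels}(4), a level including $S_{\omega,0}$ would contain them all, and so would contain every iterated singleton of $a$. But each $S_{\beta,m}$ contains only finitely many of these.
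\end{proof}

\section{Linear Stages}\label{sec:linear}

The following theorem is proved in Section \ref{sec:models}.

\begin{theorem}\label{thm:three}
Assume that \ax{ZF} is consistent. For each $n\geq1$ there are $\mathcal L_\Ur$-structures $M_0,M_1,M_2$ which satisfy the same $\Sigma_n$ sentences and are such that:
\begin{enumerate}
\item $M_0$ expands to a model of $\STU+\Lin+\axx{Stage}{RP}$;
\item $M_1$ satisfies $\FLTU+\axx{Free}{RP^\sim}$ and falsifies a theorem of $\STU+\Lin$;
\item $M_2$ satisfies $\FLTU+\axx{Free}{RP}$ and falsifies a theorem of $\STU+\Lin+\axx{Stage}{Unbounded}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (3) of the Main Theorem]
Suppose that the two theories are set-theoretically equivalent. Then $\Delta$ holds in $M_0$, and hence in $M_1$ and $M_2$. We use Fact \ref{fact:stages}(3) and Theorem \ref{thm:match}. If $\Gamma\subseteq\{\axx{Stage}{Directed},\axx{Stage}{RP^\sim}\}$, then $M_1$ satisfies $\FLTU+\Gamma^f+\Delta$ but falsifies a theorem of $\STU+\Gamma+\Lin$. Otherwise $\STU+\Gamma$ proves \axx{Stage}{Unbounded}, and the same is true of $M_2$.
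\end{proof}

This rules out every definition of level, local or not, for level theories of the form considered in \cite{Yao}. Whatever a level is, stratification and directedness are single sentences. Given stratification, the unboundedness schemes follow from \ax{Collection}. And the schemes \ax{RP^\sim} and \ax{RP} do not mention levels.

\subsection{Two consequences of linearity}
Under \Lin, the slices are linearly ordered by $\in$ and by $\subseteq$. By Potent Induction, no slice belongs to itself and every non-empty definable class of slices has a least member. The first lemma says that the universe cannot have two different cofinalities.

\begin{lemma}\label{lem:gauge}
Let $M$ be a transitive class containing $\omega$, $\mu$ and $\mu\times\omega$, where $\mu$ is an ordinal of uncountable cofinality. Suppose that $M$ defines, with parameters, $\subseteq$-monotone functions $p$ and $q$ on its sets whose ranges are cofinal subsets of $\omega$ and $\mu$, respectively. Then $M$ falsifies a theorem of $\STU+\Lin$.
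\end{lemma}

\begin{proof}
A single sentence true in $M$ says that there are ordinals $\omega,\mu$ and parameters for which $p$ and $q$ are as described, $\mu\times\omega$ exists, and every non-decreasing function from $\mu$ to $\omega$ is bounded. We refute it in $\STU+\Lin$.

For $\xi<\mu$, let $u(\xi)$ be the least value of $p(s)$ over all slices $s$ with $q(s)>\xi$. By Fact \ref{fact:stages}(1), $u$ is well defined and is a set. It is non-decreasing, so it is bounded by some $m$. Choose a slice $t$ with $p(t)>m$. For each $\xi<\mu$ there is a slice $s$ with $q(s)>\xi$ and $p(s)\leq m$. Then $t\not\subseteq s$, so $s\subseteq t$ and $q(t)>\xi$. This contradicts $q(t)<\mu$.
\end{proof}

\begin{lemma}[$\ax{ZFU}+\STU+\Lin+\axx{Stage}{Unbounded}$]\label{lem:long}
Let $C$ be a definable class of slices such that every slice belongs to a member of $C$. For every ordinal $\alpha$ there is a slice $s$ such that $C\cap s$ has order type at least $\alpha$.
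\end{lemma}

\begin{proof}
Otherwise, sending $t\in C$ to the order type of $C\cap t$ maps $C$ injectively into $\alpha$. Apply \axx{Stage}{Unbounded} to the inverse map, with value $\emptyset$ where it is undefined. We get a slice $s\supseteq C$. But $s\in t$ for some $t\in C$, so $t\in t$, which is impossible.
\end{proof}

To construct linear stages on a transitive class $M$, we use a \textit{schedule}: an increasing sequence of sets $U_\xi$ of urelements, indexed by a limit ordinal or by $\Ord$. Define
$$s_\xi=U_\xi\cup\bigcup_{\eta<\xi}\mathcal P^M(s_\eta).$$
Suppose that each $s_\xi$ is in $M$ and that $M$ is their union. Take the indices as stages, and let $x$ occur at $\xi$ if $x\subseteq s_\xi$ or $x\in U_\xi$. The slice of $\xi$ is then $s_\xi$. So $\STU+\Lin$ holds, provided that $M$ contains every subset of $s_\xi$ definable in the expanded structure.

\subsection{The role of Choice}
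The models of Theorem \ref{thm:three} violate \ax{AC}. This is avoidable for the basic theory, but not for the unbounded one. Let \axx{Ur}{Set} say that the urelements form a set. Let \ax{Plenitude} say that every ordinal is equinumerous with a set of urelements \cite{YaoAx}.

\begin{theorem}\label{thm:choice}\
\begin{enumerate}
\item If \ax{ZF} is consistent, then for no sentence $\sigma$ is $\STU+\Lin+\ax{AC}$ set-theoretically equivalent to $\FLTU+\ax{AC}+\sigma$.
\item $\ax{ZFCU}+\STU+\Lin+\axx{Stage}{Unbounded}$ is set-theoretically equivalent to $\ax{ZFCU}+(\axx{Ur}{Set}\lor\ax{Plenitude})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Work in a model of \ax{ZFC}, with simulated urelements $a_i$ for $i<\omega$. Put $N_\theta=\bigcup_{i<\omega}V_\theta(\{a_0,\dots,a_i\})$ and $N=\bigcup_\theta N_\theta$. For limit $\theta$, $N_\theta$ satisfies $\FLTU+\ax{AC}$. Let $\Phi$ be the set of subformulas of $\sigma$, and let $C$ be the class of cardinals $\theta>\omega_1$ such that $N_\theta$ is $\Phi$-elementary in $N$. By reflection, $C$ is closed and unbounded. Enumerate it as $\langle\theta_\xi\mid\xi\in\Ord\rangle$. Then $N_{\theta_\omega}$ and $N_{\theta_{\omega_1}}$ agree on $\sigma$. It suffices to show that the first has linear stages and the second falsifies a theorem of $\STU+\Lin$.

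For the first, use the schedule $U_\xi=\{a_i\mid\theta_i\leq\xi\}$ for $\xi<\theta_\omega$. Each $U_\xi$ is finite, and $V_\gamma(\{a_0,\dots,a_i\})\subseteq s_{\theta_i+\gamma}$. As $\theta_\omega$ is a cardinal, the sets $s_\xi$ exhaust $N_{\theta_\omega}$.

For the second, let $\theta=\theta_{\omega_1}$. An ordinal $\eta<\theta$ is in $C$ iff it is a cardinal above $\omega_1$ and $N_\eta$ is $\Phi$-elementary in $N_\theta$. Since $N_\eta$ consists of the objects of rank below $\eta$, this defines $C\cap\theta$ in $N_\theta$. Apply Lemma \ref{lem:gauge} with $\mu=\omega_1$, letting $p(x)$ be the number of urelements in $x$ and $q(x)$ the order type of $C\cap x$.

(2) Work in the stage theory and suppose that \axx{Ur}{Set} fails. Apply Lemma \ref{lem:long} to the class of slices in which some urelement first appears. For every cardinal $\kappa$, the urelements of some slice can be mapped onto $\kappa$. So \ax{AC} gives \ax{Plenitude}.

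Conversely, let $M$ be a countable model of the set theory. If \axx{Ur}{Set} holds, use the constant schedule. Otherwise, let $V$ be the pure part of $M$. Let $M'$ be the model, definable in $V$, with one urelement $u_\alpha$ for each ordinal \cite{HY}. In $M'$ the schedule $U_\xi=\{u_\alpha\mid\alpha<\xi\}$ is definable over $V$, so it satisfies \ax{Specification} and \axx{Stage}{Unbounded}.

We show that $M\cong M'$, by an argument in the style of Felgner \cite{Felgner}. Consider the bijections in $M$ from a set $B$ of urelements onto an ordinal $\xi$. By $\in$-recursion, each induces an isomorphism from the objects of $M$ built over $B$ onto the objects of $M'$ built over $U_\xi$. Extending the bijection extends the isomorphism. By \ax{AC}, the domain can be extended to include any set of urelements. By \ax{AC} and \ax{Plenitude}, there are arbitrarily large sets of urelements disjoint from $B$, so the range can be extended past any ordinal. Since $M$ is countable, an $\omega$-chain of such extensions exhausts both structures.
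\end{proof}

\section{Countermodels for Linear Stages}\label{sec:models}

We prove Theorem \ref{thm:three}. The idea is to code a forest into the cardinalities of sets of urelements, and to limit how many trees of certain kinds a set may involve. The limit conflicts with linearity, but recognizing those trees takes more than $n$ quantifiers. The trees are variants of the back-and-forth trees of computable structure theory \cite{HW}. The coding uses the usual method of finite supports \cite{Jech}, and the restriction to an ideal is as in \cite{YaoAx,GY}.

Fix $n\geq1$. We work in \ax{ZFC}, with urelements simulated by tagged pure sets \cite{HY}. Classes are definable, and claims about all formulas are schemes. Carrying out the construction inside any model of \ax{ZFC} gives the required structures.

\subsection{The forest}
Our trees have a root and finite height, and may be proper classes. A forest is a disjoint union of trees, its \textit{components}. The \textit{limbs} of a tree are the components that remain when its root is removed. Define trees as follows, where ``many'' means $\Ord$-many.
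\begin{itemize}
\item $B_0$ is a single vertex, and $A_0$ has many limbs, each a single vertex.
\item $A_{j+1}$ has many limbs that are copies of $A_j$ and many that are copies of $B_j$.
\item $B_{j+1}$ has many limbs, all copies of $A_j$.
\end{itemize}
Put $k=2n$. Let $F$ consist of many copies of each of $A_k,A_{k+1},B_k,B_{k+1}$, with pure sets as vertices. The copies of $A_k$ and $A_{k+1}$ are \textit{rare}, and the other components are \textit{common}.

Let $\psi_0(v)$ say that $v$ has a child, and let $\psi_{j+1}(v)$ say that some child of $v$ fails $\psi_j$. By induction, $\psi_j$ holds of the root of $A_j$ and fails of the root of $B_j$. Both trees have height $j+1$ when $j\geq1$. So the roots of each of the four kinds of component are first-order definable in $F$.

We consider three classes of sets of vertices.
\begin{itemize}
\item $J_0$ contains all sets of vertices.
\item $J_1$ contains those meeting finitely many components of kind $A_k$ and fewer than $\aleph_{\omega_1}$ of kind $A_{k+1}$.
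\item $J_2$ contains those meeting only countably many rare components.
\end{itemize}
Below, $J$ is one of these. It is closed under subsets, finite unions and downward closure.

Consider two forests, each with a class of \textit{admissible} sets. For $(F,J)$ these are the members of $J$. For a single tree or a forest of limbs, all sets are admissible and all components count as common. A \textit{partial isomorphism} is an order isomorphism between downward closed admissible sets. Every partial isomorphism is \textit{$0$-good}. It is \textit{$(m+1)$-good} if it extends to an $m$-good one whose domain is any prescribed larger (or equal) downward closed admissible set, and likewise for the range. In particular it is then $m$-good. Write $S\equiv_m T$ if the empty map is $m$-good. For trees, restrictions of isomorphisms are $m$-good for every $m$, and a non-empty map is $m$-good iff its restriction to the forests of limbs is.

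\begin{lemma}\label{lem:sum}
Suppose that for each component $S$ of either forest, the other forest has many common components $T$ with $S\equiv_m T$. If a partial isomorphism $f$ is $m$-good on each component that it meets, then $f$ is $m$-good.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $m>0$ and let $a\supseteq\dom f$ be admissible and downward closed. On each component $S$ met by $\dom f$, extend $f$ to an $(m-1)$-good map on $a\cap S$. For each other component $S$ met by $a$, choose a new common $T\equiv_m S$ and an $(m-1)$-good map from $a\cap S$ into $T$. The union of these maps has admissible range, since it meets no new rare component. It is $(m-1)$-good by induction. The argument for the range is symmetric.
\end{proof}

\begin{lemma}\label{lem:game}
If $j\geq2m$, then $A_j\equiv_m B_j$. Hence $(F,J)\equiv_n(F,J_0)$.
\end{lemma}

\begin{proof}
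The case $m=0$ is trivial. Assume the claim for $m$. Then Lemma \ref{lem:sum} applies to the forests of limbs of $A_j$ and $B_j$ whenever $j\geq2m+1$.

For such $j$, every downward closed subset of $B_j$ has an $m$-good embedding into $A_j$: map its limbs isomorphically into distinct limbs of kind $A_{j-1}$. If $j\geq2m+2$, then every downward closed subset of $A_j$ also has an $m$-good embedding into $B_j$. On limbs of kind $A_{j-1}$ use isomorphisms, and on limbs of kind $B_{j-1}$ use the embeddings just found, always into distinct limbs. So $A_j\equiv_{m+1}B_j$ for $j\geq2m+2$.

The last assertion follows from Lemma \ref{lem:sum}, since $k=2n$.
\end{proof}

\subsection{The models}
For each vertex $v$ of $F$, take a set $X_v=\{x_{v,i}\mid i<\omega\}$ of urelements, called \textit{points}. If $u$ and $v$ are distinct comparable vertices, then for each $x\in X_u$ and $y\in X_v$ take a further urelement $[x,y]=[y,x]$. Its \textit{coordinates} are $x$ and $y$, while a point is its own only coordinate. For a set $a$ of vertices, let $U(a)$ be the set of urelements whose coordinates all lie in $\bigcup_{v\in a}X_v$.

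Let $G$ consist of the permutations that move finitely many points and preserve each $X_v$. It acts on urelements through their coordinates, and hence on all objects. An object is \textit{symmetric} if it has a \textit{support}, that is, a finite set $E$ of points such that every member of $G$ fixing $E$ pointwise fixes the object. Let $W_\alpha(a)$ be the set of hereditarily symmetric members of $V_\alpha(U(a))$. Put
$$W(a)=\bigcup_\alpha W_\alpha(a),\qquad M_J=\bigcup_{a\in J}W(a),\qquad M_i=M_{J_i}.$$
For a limit ordinal $\theta$ and a non-empty set $K$ of sets of vertices, put $t(\theta,K)=\bigcup_{b\in K}W_\theta(b)$.

\begin{lemma}\label{lem:basic}
$M_J\models\FLTU$. If $\bigcup K\in J$, then $t(\theta,K)$ is a free level in $M_J$.
\end{lemma}

\begin{proof}
$M_J$ is transitive, $G$ acts on it by automorphisms, and it contains all symmetric subsets of its members. So \ax{Separation} holds. For $a\in J$, each $W_\alpha(a)$ is fixed by $G$, belongs to $W_{\alpha+1}(a)$, and is supertransitive in $M_J$. Thus \LTUm{} holds. Every set in $W_\alpha(a)$ is a subset of $W_\beta(a)$ for some $\beta<\alpha$. By Lemma \ref{lem:rec}(1) and induction, each $W_\alpha(a)$ is a free level in $M_J$. Finally, $t(\theta,K)$ is a subset of $W_\theta(\bigcup K)$ fixed by $G$, so it is in $M_J$, and Lemma \ref{lem:rec}(1) applies to it as well.
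\end{proof}

Note also that $M_J$ contains all pure sets and satisfies \ax{Pairing}, \ax{Union}, \ax{Powerset} and \ax{Foundation}.

An order isomorphism $f\colon a\to b$ between sets of vertices induces a bijection $U(a)\to U(b)$ by $x_{v,i}\mapsto x_{f(v),i}$. This bijection carries the action of $G$ on $U(a)$ to its action on $U(b)$. So it extends to an $\in$-isomorphism $\hat f\colon W(a)\to W(b)$. If $g$ extends $f$, then $\hat g$ extends $\hat f$.

\begin{lemma}\label{lem:transfer}
$M_0$, $M_1$ and $M_2$ satisfy the same $\Sigma_n$ sentences.
\end{lemma}

\begin{proof}
We claim that if $f$ is $m$-good from $(F,J)$ to $(F,J_0)$, $\varphi$ is $\Sigma_m$, and $\vec x\in W(\dom f)$, then $M_J\models\varphi(\vec x)$ iff $M_0\models\varphi(\hat f\vec x)$. For $m=0$ this holds because $\hat f$ is an isomorphism between transitive classes. For the inductive step, a tuple of witnesses on either side lies in $W(b)$ for some downward closed admissible $b$. Extend $f$ to cover $b$ and apply the induction hypothesis. Now use Lemma \ref{lem:game} with the empty map.
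\end{proof}

\subsection{Recovering the forest}
A \textit{line} is a set of urelements which is amorphous in $M_J$: it is infinite, but it has no two disjoint infinite subsets there. The \textit{standard lines of type $v$} are $X_v$ and the sets $\{[x,y]\mid y\in X_v\}$, where $x$ is a point of another vertex comparable with $v$. Each is in bijection with $X_v$ in $M_J$. Each is a line, since its symmetric subsets are finite or cofinite.

\begin{lemma}\label{lem:lines}
The following hold in $M_J$.
\begin{enumerate}
\item Every line differs finitely from a unique standard line, whose type we also assign to it.
\item Two lines have the same type iff they have equinumerous infinite subsets.
\item Two lines of different types have comparable types iff they have infinite subsets whose product injects into the urelements.
\end{enumerate}
Hence $M_J$ interprets $F$, with lines representing their types.
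\end{lemma}

\begin{proof}
(1) A set of urelements with support $E$ is a union of orbits of the pointwise stabilizer of $E$. There are finitely many singleton orbits. Every other orbit is a cofinite part of a standard line or has the form $\{[x,y]\mid x\in X_u-E,\ y\in X_v-E\}$. An orbit of the last kind is not amorphous. So a line includes exactly one infinite orbit, and it is of the former kind. Distinct standard lines have finite intersection, which gives uniqueness.

(2) The forward direction is clear. Suppose that $g\in M_J$ injects a cofinite subset of $X_u$ into $X_v$, where $u\neq v$. Swapping two points of $\dom g$ outside a support of $g$ fixes $g$ and all its values. This contradicts injectivity.

(3) For the forward direction use $(x,y)\mapsto[x,y]$. Conversely, let $g\in M_J$ inject a product of cofinite subsets of $X_u$ and $X_v$ into the urelements. Choose $(x,y)\in\dom g$ with $x$ and $y$ outside a support $E$ of $g$, and let $z=g(x,y)$. Suppose that $x$ is not a coordinate of $z$. Choose $x'\neq x$ outside $E$ with $(x',y)\in\dom g$ and $x'$ not a coordinate of $z$. Swapping $x$ and $x'$ gives $g(x',y)=z$, a contradiction. So $x$, and likewise $y$, is a coordinate of $z$. Thus $z=[x,y]$, and $u$ and $v$ are comparable.

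Finally, every vertex that has a child has at least two. So $u\leq v$ iff every vertex comparable with $v$ is comparable with $u$. The order is therefore definable from comparability.
\end{proof}

A set $x$ \textit{represents} a vertex if it includes a line of that type. Group the lines included in $x$ by type. Let $R(x)$ be the set of those classes whose type is the root of a component of kind $A_k$, and define $R'(x)$ likewise for $A_{k+1}$. These operations are definable in $M_J$.

A support of $x$ supports each of the classes, since $G$ preserves types. So every enumeration of $R(x)$ or $R'(x)$ belongs to $M_J$, and $M_J$ computes their cardinalities correctly. A set in $W(a)$ represents only vertices in $a$, and $U(a)$ represents all of them.

\subsection{Reflection}

\begin{lemma}\label{lem:refl}
$M_1\models\axx{Free}{RP^\sim}$ and $M_2\models\axx{Free}{RP}$.
\end{lemma}

\begin{proof}
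Fix a formula $\varphi$, and let $\Phi$ be the set of its subformulas. Let the given objects lie in $W_{\theta_0}(a)$, where $a\in J$ is downward closed and $\theta_0$ is a limit. Starting with $K_0=\{a\}$, choose increasing limit ordinals $\theta_i$ and increasing sets $K_i$ of downward closed members of $J$ as follows. Every existential formula in $\Phi$ which is true in $M_J$ of parameters from $t(\theta_i,K_i)$ is to have a witness in $t(\theta_{i+1},K_{i+1})$. Put $\theta=\sup_i\theta_i$, $K=\bigcup_iK_i$ and $c=\bigcup K$. By the Tarski--Vaught test, $t(\theta,K)$ is $\Phi$-elementary in $M_J$. It need not belong to $M_J$, since $c$ need not be in $J$.

For $J=J_2$ we can arrange that $c\in J$. Suppose that $c_i=\bigcup K_i\in J_2$. Reserve $\omega$ further components of each rare kind. Let $y\in W(b)$ be a witness, with $b\in J_2$. Permute the components of each rare kind, fixing those met by $c_i$, so that every rare component met by $b$ goes to one that is reserved or met by $c_i$. This automorphism of $F$ preserves $J_2$. So it induces an automorphism of $M_2$ which fixes $W(c_i)$ pointwise, and the image of $y$ is again a witness. Using only such witnesses, we get $\bigcup K_{i+1}\in J_2$. As $J_2$ is closed under countable unions, $c\in J_2$. By Lemma \ref{lem:basic}, $t(\theta,K)$ witnesses \axx{Free}{RP}.

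For $J=J_1$, suppose that $\varphi(\vec x)$ holds of the given objects. Define $f$ on $c$ to be the identity on the components met by $a$. On each other component met by $c$, let $f$ be an embedding into a new common component. Such embeddings exist by Lemma \ref{lem:game}, since $k\geq2$. Then $f[c]\in J_1$, so $t'=t(\theta,\{f[b]\mid b\in K\})$ is a free level in $M_1$. The isomorphism $\hat f$ maps $t(\theta,K)$ onto $t'$ and fixes $\vec x$. Hence $\vec x\in t'$ and $\varphi^{t'}(\vec x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In view of Lemmas \ref{lem:basic}, \ref{lem:transfer} and \ref{lem:refl}, it remains to prove the claims involving stages.

(1) In $M_0$, let $a_\xi$ be the set of vertices of rank below $\xi$, and use the schedule $U_\xi=U(a_\xi)$. By induction, $s_\xi$ is a subset of $W_\xi(a_\xi)$ fixed by $G$, and $W_\gamma(a_\xi)\subseteq s_{\xi+\gamma}$. So the sets $s_\xi$ belong to $M_0$ and exhaust it. $G$ acts by automorphisms on the expanded structure, so definable subsets of $s_\xi$ are symmetric and \ax{Specification} holds. At limits, $s_\xi=\bigcup_{\eta<\xi}s_\eta$. The L\'evy--Montague reflection theorem, applied to the continuous hierarchy of two-sorted structures $(s_\xi,\xi)$, now gives \axx{Stage}{RP}.

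(2) In $M_1$, the functions $p(x)=|R(x)|$ and $q(x)=|R'(x)|$ are definable and $\subseteq$-monotone. By the definition of $J_1$, their ranges are cofinal subsets of $\omega$ and $\aleph_{\omega_1}$. Apply Lemma \ref{lem:gauge}.

(3) $M_2$ satisfies \ax{Replacement} by Lemma \ref{lem:refl}, Theorem \ref{thm:match} and Fact \ref{fact:stages}(3). So it satisfies \ax{ZFU}. It also satisfies the sentence $\tau$ which says that sameness of type is an equivalence relation on lines, that every $R(x)$ is countable, and that no set represents all roots of kind $A_k$.

Assume $\tau$ in $\ax{ZFU}+\STU+\Lin+\axx{Stage}{Unbounded}$. Let $C$ be the class of slices in which some root of kind $A_k$ is first represented. Every slice omits such a root, so it belongs to a member of $C$. For any slice $s$, send each class in $R(s)$ to the first slice representing its type. The range of this map includes $C\cap s$, so $C\cap s$ is countable. This contradicts Lemma \ref{lem:long} with $\alpha=\omega_1$. The argument uses finitely many axioms of \ax{ZFU}. Their conjunction with $\tau$ is true in $M_2$ and refutable in $\STU+\Lin+\axx{Stage}{Unbounded}$.
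\end{proof}

\section{Concluding Remarks}

The divergence between \STU{} and \LTU{} comes from one clause in the definition of a history. That clause has the same set-theoretic effect as forbidding urelements to arrive late. Without it, stages can be eliminated from the basic iterative conception, and from all five of its extensions, just as in the pure case.

Linearity behaves differently. For pure sets it is harmless, but with urelements it has set-theoretic consequences which no stratification axiom captures. Glazer \cite{Glazer} found a related effect for global choice over Zermelo set theory. Given \ax{ZFCU} and unboundedness, the consequences of linearity are exactly that the urelements form a set or realize every cardinal. In general, our results show that a new scheme is required. We have not found a natural scheme that suffices.

\end{document}
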